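# Every nontrivial virtual link has finitely many periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that periodic symmetries of a virtual link survive destabilization to its minimal surface. We deduce that every nontrivial virtual link has finitely many periods, answering a question of S. Y. Lee. A nontrivial virtual knot with $c$ crossings has no period greater than $4c$. We also determine the virtual and welded periods of all classical links in terms of classical periods, solving a problem of Boden and Nicas. Non-split links have no exotic periods, but split links can. Finally, a period of a welded knot acts faithfully on the knot group unless that group is $\mathbb Z$, and a welded knot with nontrivial Alexander module has finitely many periods.

## 1. Introduction

All links are oriented. A virtual link diagram is *$p$-periodic* if it misses the origin and is invariant under rotation by $2\pi/p$. We call $p$ a *classical*, *virtual* or *welded period* of a link if the link has a $p$-periodic diagram in the corresponding theory. We allow $p=1$. A link is *nontrivial* if it is not an unlink.

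### Previous results

Flapan [Fl] proved that a nontrivial classical knot has finitely many classical periods, and Hillman [Hi] extended this to links. Edmonds [Ed] proved that $p\le 2g_3+1$ for a nontrivial knot of Seifert genus $g_3$. Lee [Lee] asked two questions (see also [BNW, Questions 1.4 and 1.5]).

1. Does a nontrivial virtual knot have only finitely many periods?
2. Can a classical knot or link have a virtual period that is not a classical period?

Boden, Nicas and White [BNW] answered the first question under nonvanishing hypotheses on Alexander-type polynomials. For instance, an almost classical knot with nontrivial Alexander polynomial has finitely many *prime* periods.

Boden and Nicas [BN] proved that the classical, virtual and welded periods of a classical knot coincide. They left the case of links as an open problem. They also asked whether a period can act trivially on a virtual or welded knot group other than $\mathbb Z$; their Proposition 5 treats knots with nontrivial longitude.

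### New results

By Kuperberg's theorem [Ku], every virtual link has a unique irreducible representative in a thickened surface. For a finite group $\Gamma$, a *$\Gamma$-representative* is a representative with an action of $\Gamma$ that is free on the link. Section 2 gives precise definitions.

**Theorem A.** *If a virtual link has a $\Gamma$-representative, then it has an irreducible $\Gamma$-representative. In particular, every virtual period is realized on the minimal surface.*

**Theorem B.** *Every nontrivial virtual link has finitely many virtual periods. If $p$ is a virtual period of a nontrivial virtual knot with crossing number $c$, then*
$$p\le 4c.$$
*If the knot has supporting genus $g\ge2$, then $p\le 4g+2$. The latter bound is attained for every $g\ge 2$.*

The torus knots $T(2,p)$ show that a linear bound in $c$ has the right order of growth.

**Theorem C.** *Let $L$ be a classical link.*

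*(a) If $L$ is non-split, its classical, virtual and welded periods coincide.*

*(b) In general, its virtual and welded periods coincide. The integer $p$ is such a period if and only if the non-split factors of $L$ can be partitioned into blocks, each consisting of $d$ isotopic links with classical period $p/d$. The divisor $d$ of $p$ may depend on the block.*

*(c) The split union of two right-handed trefoils has virtual period $6$, but not classical period $6$.*

**Theorem D.** *Let $K$ be a welded knot with group $G$.*

*(a) If $G\not\cong\mathbb Z$, the rotation of any $p$-periodic diagram of $K$ induces an automorphism of $G$ of order exactly $p$.*

*(b) If the Alexander module $G'/G''$ is nonzero, then $K$ has finitely many welded periods.*

These theorems answer all the questions recalled above. We do not settle finiteness of welded periods for non-classical welded knots with trivial Alexander module, or for non-classical welded links with several components.

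## 2. Preliminaries

Put $I=[0,1]$. A *representative* $(\Sigma,L)$ consists of a closed oriented surface $\Sigma$, possibly disconnected, and a link $L$ in the interior of $\Sigma\times I$ that meets every component. Virtual links correspond to representatives up to isotopy, orientation-preserving diffeomorphism of $\Sigma$, and stabilization [CKS].

To *destabilize*, cut along an annulus that misses $L$ and is isotopic to some $\gamma\times I$, cap off with copies of $D^2\times I$, and discard empty components. A representative is *irreducible* if every such annulus cuts off a ball missing $L$. Kuperberg's theorem says that the irreducible representative exists and is unique.

A *spanning annulus* is a properly embedded annulus in $\Sigma\times I$, disjoint from $L$, that joins an essential curve in $\Sigma\times0$ to an essential curve in $\Sigma\times1$. Any family of disjoint spanning annuli is isotopic in $\Sigma\times I$ to a product family [Wa, §3]. Thus a representative is irreducible exactly when:

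- each sphere component carries a non-split classical link, and
- in each other component, the link exterior is an irreducible 3-manifold containing no spanning annulus.

A *$\Gamma$-representative* is a representative with an orientation-preserving action of $\Gamma$ on $\Sigma$ such that the product action on $\Sigma\times I$ preserves the oriented link $L$ and is free on $L$. The stabilizer of a component of $\Sigma$ then acts effectively on that component.

**Lemma 1** (compare [BL]). *A virtual link has virtual period $p$ if and only if it has a $\mathbb Z/p$-representative.*

*Proof.* The rotation of a periodic diagram acts freely on the associated ribbon surface. The action extends over discs capping the boundary, which gives a $\mathbb Z/p$-representative.

Conversely, take a $\mathbb Z/p$-representative. The action is free on the projection of $L$, because a point $(z,u)$ is fixed whenever $z$ is. Perturbing in the quotient gives an invariant diagram with a free action on its underlying graph. Let $\Delta$ be the quotient graph. The covering is classified by an element of $H^1(\Delta;\mathbb Z/p)$, which lifts to an integral class.

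Immerse $\Delta$ generically in $(\mathbb R^2\setminus0)/(\mathbb Z/p)$, respecting the cyclic orders at vertices, so that winding numbers give this integral class. Declare the new double points virtual. The preimage in $\mathbb R^2$ is the required diagram. ∎

A subset of a space with a group action is *equivariant* if any two of its translates are equal or disjoint. We use the following theorems on smooth actions of finite groups. In dimension three we pass freely between smooth and PL actions.

**(T1)** A compact orientable reducible 3-manifold with such an action contains an equivariant sphere that bounds no ball [MSY, Du].

**(T2)** Every such action on $S^3$ is conjugate to an orthogonal action [DL].

**(T3)** Let $F$ be a closed orientable surface of positive genus. An action on $F\times I$ preserving each end is conjugate to the product of an action on $F$ with the trivial action on $I$ [MS, Theorem 8.1].

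**(T4)** Let $X$ be a compact, connected, orientable, irreducible 3-manifold with nonempty incompressible toral boundary. Its characteristic submanifold $V$ can be chosen invariant under a given action [MS, Theorem 8.6]. The components of $V$ are Seifert manifolds whose boundary tori are incompressible in $X$. Every incompressible torus that is not boundary parallel can be isotoped into $V$. A component that is not an $I$-bundle over the torus or Klein bottle has a unique Seifert fibration up to isotopy, and so has a fibration invariant under its stabilizer [MS, Theorem 2.2].

**(T5)** (Smith.) A periodic homeomorphism of $\mathbb R^3$ has a fixed point; see [BN, Theorem 14].

## 3. Equivariant destabilization

**Lemma 2.** *Let $Y$ be $S^3$ or a thickened connected surface of positive genus. Let a finite group act on $Y$, preserving a link $L$ with reducible exterior. Then some essential sphere in the exterior bounds a ball $B\subset Y$ whose distinct translates have disjoint interiors.*

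*Proof.* Take the sphere given by (T1) and an invariant metric on $Y$. Since $Y$ is irreducible, the sphere bounds a ball $B$. If $Y=S^3$, choose $B$ with at most half the total volume.

Distinct translates of $B$ have equal or disjoint boundaries. If their interiors overlapped, they would either be nested or cover $Y$. Nesting is excluded by volume. Covering $Y$ with overlap is excluded by volume if $Y=S^3$, and by $\partial Y\neq\emptyset$ otherwise. ∎

The main step is to find a spanning annulus compatible with the action. Kuperberg remarks that his theorem also follows from the Jaco–Shalen–Johannson theory. We apply the equivariant form of that theory to a double of the exterior.

**Proposition 3.** *Let $(\Sigma,L)$ be an $H$-representative, with $\Sigma$ connected of positive genus and with irreducible exterior $E$. If $E$ contains a spanning annulus, then it contains an $H$-equivariant spanning annulus.*

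*Proof.* Write $\Sigma_i=\Sigma\times i$. Let $X\subset\Sigma\times S^1$ be the double of $E$ along $\Sigma_0\cup\Sigma_1$, and let $\iota$ be the reflection exchanging the two halves. The manifold $E$ is irreducible with incompressible boundary, so the same holds for $X$. Apply (T4) to the action of $H\times\langle\iota\rangle$.

Let $\theta\in H^1(X;\mathbb Z)$ be pulled back from a generator of $H^1(S^1)$. It vanishes on every subset that misses $\Sigma_0$ or misses $\Sigma_1$. In particular, it vanishes on $\partial X$.

The double of a spanning annulus is an incompressible torus on which $\theta\ne0$. Hence $\theta$ is nonzero on some component $W$ of the invariant characteristic submanifold. This component meets both $\Sigma_0$ and $\Sigma_1$, so $\iota W=W$.

*Case 1: $\theta$ is nonzero on a component $T$ of $\partial W$.* The torus $T$ is equivariant and meets both $\Sigma_0$ and $\Sigma_1$. Therefore $\iota T=T$, and $\iota|_T$ is not the identity. At a fixed point, the tangent plane of $T$ is invariant but not pointwise fixed. So $T$ is transverse to $\Sigma_0\cup\Sigma_1$ and is the double of $T\cap E$.

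Thus $T\cap E$ is connected, has Euler characteristic zero, and meets both ends. It is an annulus, and it is incompressible because $T$ is. It is the required equivariant spanning annulus.

*Case 2: $\theta$ vanishes on $\partial W$.* No boundary subgroup of $W$ has finite index in $\pi_1W$, so $W$ is not an $I$-bundle over the torus or Klein bottle. Give $W$ a Seifert fibration invariant under its stabilizer. The class $\theta$ vanishes on every fibre, since a power of each fibre is homotopic into $\partial W$.

A fibre meeting $\Sigma_0\cup\Sigma_1$ is $\iota$-invariant. It is either fixed pointwise or reflected. A reflected fibre crosses $\Sigma_0\cup\Sigma_1$ transversely in exactly two points. Since $\theta$ vanishes on the fibre, both points lie on the same $\Sigma_i$.

It follows that the union of the fibres crossing $\Sigma_i$ transversely is open and closed in $W$, and misses $\Sigma_{1-i}$. But $W$ is connected and meets $\Sigma_{1-i}$, so this union is empty. Hence $W\cap\Sigma_0$, $W\cap\Sigma_1$ and $W\cap E$ are unions of fibres.

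Since $\theta|_W\ne0$, some component $W_0$ of $W\cap E$ meets both $\Sigma_0$ and $\Sigma_1$. Its stabilizer in $H$ acts on the base of $W_0$. In the quotient 2-orbifold, choose a properly embedded arc from the image of $W_0\cap\Sigma_0$ to the image of $W_0\cap\Sigma_1$, avoiding all cone points and mirrors. This is possible because the regular part of the orbifold is connected.

The preimage of the arc in $W_0$ is an invariant family of disjoint annuli joining $\Sigma_0$ to $\Sigma_1$. Their cores are fibres, hence essential. Elements of $H$ outside the stabilizer move $W_0$ off itself. So any one of these annuli is an equivariant spanning annulus. ∎

### Proof of Theorem A

We first record a consequence of (T2).

$(*)$ *Suppose a finite group $H$ acts on $S^3$, preserving orientation and fixing a point. Suppose it preserves an oriented link and acts freely on it. Then the link has an $H$-representative on $S^2$.*

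Indeed, we may assume $H\ne1$. After linearizing, $H$ fixes two antipodal points, which cannot lie on the link. Remove small round balls about them.

Now let $(\Sigma,L)$ be a $\Gamma$-representative that is not irreducible. We construct a $\Gamma$-representative of the same virtual link with a smaller value of Kuperberg's complexity
$$\kappa=\operatorname{genus}(\Sigma)+|\pi_0L|-|\pi_0\Sigma|\ \ge0,$$
where the genus is summed over components. The theorem then follows by induction.

Choose a component $F$ of $\Sigma$ on which irreducibility fails, and let $H$ be its stabilizer. If $F$ has positive genus, put $Y=F\times I$. If $F$ is a sphere, cap both ends equivariantly to obtain $Y=S^3$.

*Suppose the link exterior in $Y$ is reducible.* Take $B$ as in Lemma 2. The nonempty link $L\cap B$ and its distinct $\Gamma$-translates are split classical summands of the virtual link. Let $H_B$ be the stabilizer of $B$. Capping $B$ with a ball carrying a linear action gives an action of $H_B$ on $S^3$ with a fixed point. By $(*)$, the link $L\cap B$ has an $H_B$-representative on $S^2$.

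Delete all translates of $L\cap B$ from $\Sigma\times I$, add the induced representative on $\Gamma\times_{H_B}S^2$, and discard empty components. This gives a $\Gamma$-representative of the same virtual link.

The genus has not increased, and the number of surface components has not decreased. If $F$ has positive genus, either $F$ has been discarded or the number of components has increased. If $F$ is a sphere, then $B$ does not contain the whole link in $Y$, so the number of components has increased. Thus $\kappa$ decreases.

*Suppose the link exterior in $Y$ is irreducible.* Then $F$ has positive genus and there is a spanning annulus. By Proposition 3 there is a $\Gamma$-equivariant one, $A$. Remove an invariant open product neighbourhood of $\Gamma A$.

The stabilizer of each newly exposed annulus preserves its orientation and each of its ends. It therefore acts by rotations in suitable coordinates. So we can cap these annuli equivariantly with copies of $D^2\times I$. Discard empty components.

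This is a sequence of destabilizations. It produces a thickened surface with a $\Gamma$-action that preserves orientation, top and bottom, and is free on the link. Apply (T3), or cap off and apply $(*)$, to one component in each orbit. This gives a $\Gamma$-representative of the same virtual link.

Every piece of $F$ cut along a nonempty family of essential curves has smaller genus than $F$. So either the genus has decreased or at least two pieces survive. Again $\kappa$ decreases. ∎

## 4. Finiteness of virtual periods

Theorem A reduces the problem to a fixed surface. The torus needs a separate argument, because it has translations of every order.

**Proposition 4.** *Let $(T,L)$ be an irreducible $\mathbb Z/p$-representative on a torus. Suppose $L$ is isotopic to a link having a diagram $\Delta\subset T$ with $c$ crossings. Then $p\le\max(6,4c)$.*

*Proof.* An orientation-preserving periodic map of a torus either has order at most $6$ or is conjugate to a translation. So assume that $\mathbb Z/p$ acts by translations.

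Let $E$ be the exterior of $L$. Identify $H_1(T;\mathbb R)$ with $H^1(T;\mathbb R)$ by Poincaré duality. Let $\|a\|$ be the Thurston norm of the pullback of $a$ to $E$. This seminorm is unchanged by an isotopy of $L$. For an oriented closed curve $\gamma$ in general position,
$$\|[\gamma]\|\le|\gamma\cap\Delta|. \tag{1}$$
To see this, smooth the self-intersections of $\gamma$ and take the product with $I$. The result meets the exterior in annuli with $|\gamma\cap\Delta|$ holes in total.

*Step 1: $\|a\|>0$ for every nonzero integral class $a$.* Otherwise $a$ is dual in $E$ to an oriented surface $S$ all of whose components have nonnegative Euler characteristic. Cap inessential boundary curves with discs, and join adjacent, oppositely oriented boundary curves by annuli. We may then assume that $\partial S$ consists of coherently oriented essential curves on each boundary torus.

The pullback of $a$ vanishes on the meridians of $L$. So the curves of $\partial S$ on the tori around $L$ are meridians.

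Since $a\ne0$, some component of $S$ meets $T\times0$. It is not a disc, so it is an annulus. Its other end is not a meridian, since meridians are null-homotopic in $T\times I$. Nor is that end on $T\times0$, since two coherent essential curves do not sum to zero in $H_1(T\times I)$. This component is therefore a spanning annulus, contradicting irreducibility.

*Step 2: a lattice of long vectors.* Let $\Lambda\subset H^1(T;\mathbb Z)$ be the image of $H^1(T/(\mathbb Z/p);\mathbb Z)$. It has index $p$. The Thurston norm is integral on integral classes, and pullback under a $p$-fold covering multiplies it by $p$ [Ga, Corollary 6.13]. Applying this to $E\to E/(\mathbb Z/p)$ and using Step 1 gives
$$\|a\|\ge p\qquad\text{for all } 0\ne a\in\Lambda. \tag{2}$$

*Step 3: the unit ball has area at least $1/c$.* Here the integral lattice has covolume one. Choose an essential simple closed curve $\gamma$ in general position that minimizes $k=|\gamma\cap\Delta|$. By (1) and Step 1, $k\geq1$.

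Cut $T$ along $\gamma$. In the resulting annulus, $\Delta$ has $k$ ends on each side. If deleting fewer than $k$ edges separated the two sets of ends, there would be a core curve meeting $\Delta$ fewer than $k$ times. So Menger's theorem gives $k$ edge-disjoint paths across the annulus. They use all the ends, and therefore close up in $T$ to edge-disjoint closed trails. Their total homology class $\beta$ satisfies $|\beta\cdot[\gamma]|=k$.

If a closed trail makes $v$ visits to crossings, its left and right push-offs together meet $\Delta$ in $2v$ points. By (1), its class has norm at most $v$. Our trails visit each crossing at most twice in total, so $0<\|\beta\|\le2c$. The unit ball thus contains the parallelogram with vertices $\pm[\gamma]/k$ and $\pm\beta/(2c)$, whose area is $1/c$.

The open symmetric convex set $\{\|a\|<p\}$ has area at least $p^2/c$. By (2), it contains no nonzero point of $\Lambda$. Minkowski's theorem gives $p^2/c\le4p$. ∎

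### Proof of Theorem B

Let $(\Sigma,L)$ be the irreducible representative of a nontrivial virtual link. Some component $F$ of $\Sigma$ is not a sphere carrying an unknot.

Let $p$ be a virtual period. By Lemma 1, Theorem A and Kuperberg's uniqueness theorem, $(\Sigma,L)$ is a $\mathbb Z/p$-representative after an isotopy of $L$. The stabilizer of $F$ has order $q\ge p/|\pi_0\Sigma|$. We bound $q$ in each case.

- If $F$ is a sphere, the stabilizer acts by rotations, so $q$ is a classical period of a fixed nontrivial classical link. It is bounded by [Fl, Hi].
- If $F$ is a torus, $q$ is bounded by Proposition 4.
- If $F$ has genus $g\ge2$, then $q\le4g+2$ by Wiman's bound on cyclic actions on surfaces (see [Ha]).

This proves finiteness.

Now consider a nontrivial knot, so that $c\ge2$. A diagram with the minimal number of crossings lies on a surface of minimal genus $g$ [Ma, BR].

- If $g=0$, Edmonds' theorem and Seifert's algorithm give $p\le2g_3+1\le c$.
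- If $g=1$, Proposition 4 gives $p\le4c$.
- If $g\ge2$, the diagram is cellular with $f\ge1$ faces, and $2-2g=f-c$. Hence $p\le4g+2\le2c+4\le4c$.

For sharpness, take an action of $\mathbb Z/p$, with $p=4g+2$, on a hyperbolic surface $\Sigma$ of genus $g$. Let $\Omega$ be the Fuchsian group of the quotient. Choose $u\in\pi_1\Sigma$ represented by a filling geodesic. Choose $v\in\Omega$ mapping to a generator of $\mathbb Z/p$ and not carrying the attracting fixed point of $u$ to its repelling one.

For large $n$, the axis of $u^nv$ follows that of $u$ arbitrarily closely for an arbitrarily long time. So the geodesic of $(u^nv)^p$ also fills $\Sigma$. It is homotopic to the connected preimage of a generic loop representing $u^nv$ in the quotient orbifold. Assign crossings invariantly to this preimage.

The resulting knot lies in no ball and meets every vertical annulus over an essential curve. It is therefore an irreducible $\mathbb Z/p$-representative of genus $g$. ∎

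## 5. Periods of classical links

### The group of a periodic diagram

Let $D$ be a $p$-periodic virtual diagram with rotation group $C=\langle t\rangle$. After adding kinks equivariantly, assume that every component has an undercrossing. Then $C$ permutes the arcs of $D$ freely.

For an arc $a$, let $a'$ be the next arc, let $b$ be the overarc separating them, and let $\varepsilon$ be the sign of that crossing. With a suitable convention for composing loops, the link group is
$$G=\langle x_a\mid x_{a'}=x_b^{\varepsilon}x_ax_b^{-\varepsilon}\rangle .$$

Put $y_a=x_b^\varepsilon x_a^{-\varepsilon}$ if $a$ and $b$ lie on the same component, and $y_a=x_b^\varepsilon$ otherwise. In both cases $x_{a'}=y_ax_ay_a^{-1}$. If $a=a_0,\dots,a_{n-1}$ are the successive arcs of a component, its preferred longitude is $\lambda_a=y_{a_{n-1}}\cdots y_{a_0}$. Let $P_a=\langle x_a,\lambda_a\rangle$.

The group $G$, together with the conjugacy classes of the pairs $(x_a,\lambda_a)$, is a welded invariant. In particular, welded equivalent classical links are isotopic [GPV, Wa].

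Form $\widehat G=G\rtimes C$, where $tx_at^{-1}=x_{ta}$. Let $C_a\subset C$ be the stabilizer of the component containing $a$, and let $q=|C_a|$. It has a generator $s$ with $sa_j=a_{j+m}$, where $m=n/q$. Set
$$w=y_{a_{m-1}}\cdots y_{a_0},\qquad \nu_a=s^{-1}w .$$
We have $wx_aw^{-1}=sx_as^{-1}$ and $(s^{-1}w)^q=(s^{q-1}ws^{1-q})\cdots(sws^{-1})w$. Therefore
$$[\nu_a,x_a]=1,\qquad \nu_a^{\,q}=\lambda_a. \tag{3}$$
The abelian group $\widehat P_a=\langle x_a,\nu_a\rangle$ thus maps onto $C_a$ with kernel $P_a$.

### Proof of Theorem C(a)

We must show that a welded period $p$ of a non-split classical link $L$ is classical. We follow the strategy of [BN], which combines Nielsen realization with Smith's theorem. Equation (3) supplies the control at the boundary.

The unknot has all periods. For a Hopf link, the signed count of crossings of the first component over the second is a welded invariant equal to $\pm1$. The subgroup of $C$ preserving both components permutes these crossings freely, so it is trivial. Hence $p\le2$, and $2$ is a classical period.

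In all other cases, the exterior $E$ is Haken with incompressible boundary and is not an $I$-bundle. Identify $G$ with $\pi_1E$. The boundary planes of the universal cover $\widetilde E$ have distinct stabilizers, namely the conjugates of the groups $P_a\cong\mathbb Z^2$. Conjugation by $\widehat G$ permutes these subgroups.

The normalizer of $P_a$ in $\widehat G$ meets $G$ in $P_a$ and maps into $C_a$, so it equals $\widehat P_a$. This abelian group has two generators and contains $\mathbb Z^2$. Consequently
$$N_{\widehat G}(P_a)=\widehat P_a\ \text{ is free abelian with basis }x_a,\nu_a. \tag{4}$$

**Claim.** *The deck action of $G$ on $\widetilde E$ extends to a proper action of $\widehat G$.*

Suppose first that $E$ is not Seifert fibred. Then $G$ has trivial centre, so its centralizer in $\widehat G$ is finite. This centralizer normalizes $P_a$, so it is trivial by (4). Thus $C$ embeds in $\operatorname{Out}(G)$, and $\widehat G$ is its preimage in $\operatorname{Aut}(G)$.

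By [Wa, Corollary 7.5], the outer automorphisms preserving the peripheral structure form the mapping class group of $E$. Zimmermann's theorem [Zi, Satz 0.1 and Addendum] realizes every finite group of mapping classes of a non-Seifert orientable Haken manifold with toral boundary by a group action. Realize $C$ in this way. The group of all lifts to $\widetilde E$ is $\widehat G$.

Suppose next that $E$ is Seifert fibred. Its base orbifold $B$ has nonempty boundary and negative Euler characteristic. The fibre subgroup $Z\cong\mathbb Z$ is characteristic in $G$. The group $\widehat G/Z$ is a finite extension of $\pi_1^{\rm orb}B$ and permutes its boundary subgroups. By Nielsen realization for 2-orbifolds [Ke], it acts properly on the universal cover $\widetilde B$, extending the deck action.

Let $\mathbb R_\sigma$ denote $\mathbb R$ with the sign action by which $\widehat G$ acts on $Z$. Since $\widehat G/Z$ is virtually free, $H^2(\widehat G/Z;\mathbb R_\sigma)=0$. So the inclusion $Z\to\mathbb R_\sigma$ extends to a 1-cocycle on $\widehat G$. This gives an isometric action of $\widehat G$ on $\mathbb R$ in which $Z$ acts by nontrivial translations.

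The diagonal action on $\widetilde B\times\mathbb R$ is proper and cocompact. The torsion-free group $G$ acts freely. Its quotient is a Seifert manifold with the same group and peripheral subgroups as $E$. By [Wa, Corollary 6.5], the quotient is homeomorphic to $E$ by a map inducing the identity on $G$. This proves the claim.

We now have an action of $C$ on $E$. By (4), the stabilizers in $\widehat G$ of boundary planes are torsion-free. So $C$ acts freely on $\partial E$.

By (3), the covering from a boundary torus to its quotient corresponds to $\langle x_a,\nu_a^q\rangle\subset\langle x_a,\nu_a\rangle$. In suitable coordinates $\partial D^2\times S^1$, with meridian $\partial D^2$, the group $C_a$ therefore rotates the second factor. Hence the action extends to $S^3$ and is free on $L$. It preserves the orientations of $S^3$ and $L$, because $t$ conjugates $(x_a,\lambda_a)$ to $(x_{ta},\lambda_{ta})$.

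Finally, $t\in\widehat G$ has finite order and acts on $\operatorname{int}\widetilde E\cong\mathbb R^3$ [Wa, Theorem 8.1]. By (T5), it has a fixed point. So the generator of $C$ has a fixed point in $S^3$. By (T2), it is conjugate to a rotation of order $p$, whose axis misses $L$. Thus $p$ is a classical period. ∎

### Proof of Theorem C(b) and (c)

Let $D$ be a $p$-periodic welded diagram of $L$. Deleting components of $D$ gives welded diagrams of the corresponding sublinks of $L$. Hence the permutation of components induced by $t$ carries every sublink to an isotopic sublink. It therefore permutes the maximal non-split sublinks, which are the non-split factors.

An orbit consists of $d$ isotopic factors, where $d\mid p$. The subdiagram of one such factor is $(p/d)$-periodic. By (a), that factor has classical period $p/d$. This gives the required partition.

Conversely, take a block and a $(p/d)$-periodic diagram of one of its links. Superimpose the rotations of this diagram by $2\pi j/p$, for $0\le j<d$. Do this for all blocks, in equivariant general position, and declare all crossings between different factors virtual. The result is a $p$-periodic virtual diagram of $L$. Every virtual period is a welded period, so (b) follows.

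For (c), the trefoil has period $3$, so two copies have virtual period $6$ by (b). Suppose a rotation $t$ of order $6$ were a classical period of their split union. The trefoil does not have period $6$, so $t$ exchanges the two components.

The ball $B$ of Lemma 2 contains exactly one component. Therefore $t^2B=B$, while $B$ and $tB$ have disjoint interiors. By (T5), $t^2$ fixes an interior point of $B$. That point lies on the rotation axis, so it is also fixed by $t$. This is a contradiction. ∎

## 6. Periods of welded knots

Keep the notation of Section 5, now for a knot diagram with arcs $a_0,\dots,a_{n-1}$, indexed modulo $n=pm$. Choose $t$ so that $ta_j=a_{j+m}$. Abbreviate $x_{a_j},y_{a_j}$ to $x_j,y_j$, and put
$$x=x_0,\qquad w_j=y_{j-1}\cdots y_0,\qquad w=w_m,\qquad\lambda=w_n,\qquad P=\langle x,\lambda\rangle.$$

A module has a *square presentation* if it has a finite presentation with equally many generators and relations. Both parts of Theorem D rest on the fact that a square presentation over a group ring is very restrictive when a finite cyclic subgroup acts trivially.

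### Two modules with square presentations

Fox calculus presents the augmentation ideal $I_G\subset\mathbb ZG$ with one generator and one relation for each arc. The group $C$ permutes both sets freely. So $I_G$, with $C$ acting by conjugation, has a square presentation over $\mathbb Z\widehat G$.

Let $J$ be the $\mathbb ZG$-module with generators $e_j$ and relations
$$e_{j+1}=x_b^{\varepsilon}e_j+(1-x_b^{\varepsilon})e_b, \tag{5}$$
where $b$ and $\varepsilon$ belong to the crossing at the end of $a_j$. These are the familiar Alexander quandle relations, with noncommutative coefficients. Setting $te_j=e_{j+m}$ makes $J$ a $\mathbb Z\widehat G$-module with a square presentation.

For a $G$-set $V$, write $\omega(V)$ for the kernel of the augmentation $\mathbb Z[V]\to\mathbb Z$.

**Lemma 5.** *Let $V=G/P\sqcup G$, and let $*$ be the identity element of the second summand. The assignment $e_j\mapsto w_jP-*$ defines an isomorphism of $\mathbb ZG$-modules*
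$$J\cong\omega(V)\cong\omega(G/P)\oplus\mathbb ZG.$$

*Proof.* We compare homomorphisms into an arbitrary $\mathbb ZG$-module $Y$. A homomorphism $\omega(V)\to Y$ is the same as an affine action $\star$ of $G$ on $Y$, with the given linear part, together with a point $v$ fixed by $P$. The homomorphism sends $g{*}-{*}$ to $g\star0$ and $gP-{*}$ to $g\star v$.

Given these data, put $v_j=w_j\star v$. This point is fixed by $x_j$, so
$$x_j^{\pm1}\star u=x_j^{\pm1}u+(1-x_j^{\pm1})v_j. \tag{6}$$
The identity $v_{j+1}=y_j\star v_j=x_b^\varepsilon\star v_j$ says exactly that the $v_j$ satisfy (5).

Conversely, given a solution $(v_j)$ of (5), define affine maps by (6). They satisfy each Wirtinger relation, because the two sides have the same linear part and both fix $v_{j+1}$. Moreover $w_j\star v_0=v_j$, so $v_0$ is fixed by $x$ and $\lambda$.

These constructions are inverse to each other, so $J\cong\omega(V)$. The second isomorphism holds because $\omega(V)/\omega(G/P)\cong\mathbb ZG$ is free. ∎

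### Faithfulness

We use two algebraic theorems.

**Kaplansky** [Ka]. Over the group algebra of any group over a field of characteristic zero, a surjective endomorphism of a finitely generated free module is injective.

**Dicks and Dunwoody** ([Di]; [DD, Chapter IV]; the statement is recalled in [JLS, §3]). If $P\le G$ and $\mathbb F_p\otimes\omega(G/P)$ is projective over $\mathbb F_pG$, then $G$ acts on a tree with finite edge stabilizers and with $P$ as a vertex stabilizer.

**Lemma 6.** *Let $C$ have prime order $p$. Let $M$ be a $\mathbb ZG$-module that is torsion-free as an abelian group. Suppose that $M$, with trivial $C$-action, has a square presentation over $\mathbb Z[G\times C]$. Then $M/pM$ is projective over $\mathbb F_pG$.*

*Proof.* Let $\zeta$ be a primitive $p$-th root of unity. Put $R=\mathbb Z[\zeta]G$ and $\pi=1-\zeta$, so that $R/\pi R=\mathbb F_pG$. Tensoring the presentation over $\mathbb ZC$ with $\mathbb Z[\zeta]$ gives an exact sequence
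$$R^k\to R^k\to M/pM\to0.$$
The first map becomes surjective after tensoring with $\mathbb Q$, so it is injective by Kaplansky's theorem. Hence $\operatorname{Ext}^2_R(M/pM,-)=0$.

Put $M'=\mathbb Z[\zeta]\otimes_{\mathbb Z}M$. There is an exact sequence
$$0\to M'\xrightarrow{\ \pi\ }M'\to M/pM\to0.$$
Let $Y$ be an $\mathbb F_pG$-module. Since $\pi$ kills $Y$, the long exact sequence embeds $\operatorname{Ext}^1_R(M',Y)$ in $\operatorname{Ext}^2_R(M/pM,Y)=0$.

The central element $\pi$ is not a zero divisor on $R$ or on $M'$. So a free resolution of $M'$ reduces modulo $\pi$ to a free resolution of $M/pM$. Therefore
$$\operatorname{Ext}^1_{\mathbb F_pG}(M/pM,Y)=\operatorname{Ext}^1_R(M',Y)=0.\qquad∎$$

**Proof of Theorem D(a).** Suppose $C$ does not act faithfully on $G$. Passing to a subgroup, we may assume that $p$ is prime and $\widehat G=G\times C$. We show that $G\cong\mathbb Z$.

Lemma 6, applied to $I_G$, shows that $G$ has cohomological dimension at most one over $\mathbb F_p$. So $G$ contains neither $\mathbb Z^2$ nor $\mathbb Z/p$.

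By (3), $w$ commutes with $x$ and $w^p=\lambda$. The exponent sums of $w$ and $x$ are $0$ and $1$. If $w$ had infinite order, these two elements would generate $\mathbb Z^2$. So $w$ has finite order, and this order is prime to $p$. It follows that
$$w\in\langle\lambda\rangle,\qquad P=\langle x\rangle\times\langle\lambda\rangle,\qquad \langle\lambda\rangle\text{ is finite}.$$

Since $C$ acts trivially on $G$, we have $y_{j+m}=y_j$. Hence $w_{j+m}P=w_jwP=w_jP$. By Lemma 5, $C$ acts trivially on $J$. Lemmas 5 and 6 now show that $\mathbb F_p\otimes\omega(G/P)$ is projective.

By the theorem of Dicks and Dunwoody, $G$ is the fundamental group of a graph of groups with finite edge groups and with $P$ as a vertex group. The edge groups at that vertex lie in the torsion subgroup $\langle\lambda\rangle$. So replacing $P$ by $P/\langle x\rangle$ gives another graph of groups, whose fundamental group is $G/\langle\!\langle x\rangle\!\rangle$.

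This group is trivial, because a meridian normally generates $G$. Therefore the graph is a tree, and $P/\langle x\rangle$ and all the other vertex groups are trivial. Thus $G=\langle x\rangle$. ∎

### Finiteness

Let $\mathcal O=\mathbb Z[z^{\pm1}]$.

**Lemma 7.** *For a finitely generated $\mathcal O$-module $N$, the finite orders of elements of $\operatorname{Aut}_{\mathcal O}(N)$ are bounded.*

*Proof.* Let $\mathfrak p$ be maximal among the annihilators of nonzero elements of $N$. It is prime. The submodule killed by $\mathfrak p$ is nonzero, invariant under all automorphisms, and torsion-free over $\mathcal O/\mathfrak p$. Repeating this in the quotient gives an invariant filtration of some finite length $h$.

The automorphism group of each layer embeds in some $GL_d(k)$, where $k$ is a finitely generated field. Finite orders in $GL_d(k)$ are bounded. Indeed, only finitely many roots of unity have degree at most $d$ over $k$, and unipotent elements of finite order have bounded order.

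So a bounded power of any finite-order automorphism has the form $1+\eta$ with $\eta^h=0$. A unipotent automorphism of finite order is trivial on $N\otimes\mathbb Q$. Hence $\eta N$ lies in the $\mathbb Z$-torsion submodule of $N$, which is killed by a fixed integer $b\ge1$. The binomial theorem gives $(1+\eta)^{b\cdot h!}=1$. ∎

**Lemma 8.** *Let $\ell$ be prime and let $\mathfrak m=(\ell,z-1)$. If an $\mathcal O$-module $N$, with trivial $\mathbb Z/\ell$-action, has a square presentation over $\mathcal O[\mathbb Z/\ell]$, then $N_{\mathfrak m}$ is free.*

*Proof.* Put $k=\mathcal O/\mathfrak m=\mathbb F_\ell$. A square matrix over $k$ has kernel and cokernel of equal dimension. Hence
$$\dim\operatorname{Tor}_1^{\mathcal O[\mathbb Z/\ell]}(N,k)\le\dim (N\otimes_{\mathcal O}k).$$
The action is trivial and $H_1(\mathbb Z/\ell;k)=k$. So the Künneth formula gives
$$\operatorname{Tor}_1^{\mathcal O[\mathbb Z/\ell]}(N,k)\cong\operatorname{Tor}_1^{\mathcal O}(N,k)\oplus(N\otimes_{\mathcal O}k).$$
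Thus $\operatorname{Tor}_1^{\mathcal O}(N,k)=0$, and $N_{\mathfrak m}$ is free. ∎

**Proof of Theorem D(b).** We construct a finitely generated $\mathcal O$-module, depending only on $K$, on which a subgroup of bounded index in every period group acts faithfully.

The Alexander module $A=G'/G''$ is a nonzero finitely generated $\mathbb Z[\tau^{\pm1}]$-module on which $\tau-1$ acts surjectively. It has a finite simple quotient, so $B=A/rA$ is nonzero for some prime $r$. The module $B$ is finite, because it has no free summand over $\mathbb F_r[\tau^{\pm1}]$.

Let $U=\ker(G'\to B)$. This is a characteristic subgroup of $G$. The group $\overline G=G/U=B\rtimes\langle x\rangle$ is nonabelian and has finite automorphism group. Choose a positive power $z$ of $x$ that is central in $\overline G$. Then $\mathbb Z\overline G$ is free of finite rank over $\mathcal O$.

Let $N=\mathbb Z\overline G\otimes_{\mathbb ZG}J$. By Lemma 5,
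$$N\cong\mathbb Z\overline G\oplus N_0,\qquad N_0=\mathbb Z\overline G\otimes_{\mathbb ZG}\omega(G/P).$$
So $N$ is a finitely generated $\mathcal O$-module whose isomorphism type does not depend on the diagram. Taking $U$-homology gives an exact sequence
$$H_1(U;\mathbb Z)\to N_0\to\mathbb Z[\overline G/\overline P]\to\mathbb Z\to0, \tag{7}$$
where $\overline P$ is the image of $P$.

*The module $N_0$ surjects onto $\mathcal O/(z-1)$.* The set $\overline G/\overline P$ is finite, and $z$ acts trivially on it. It has more than one element, because $\overline P$ is abelian and $\overline G$ is not. The assertion follows from (7).

*The module $N_0$ is $\mathcal O$-torsion.* We use an argument of Casson and Gordon [CG]. Since $B$ is a finite $r$-group, $\mathbb F_r[B]$ has a finite filtration by trivial modules. Since $H_1(G';\mathbb F_r)=B$ is finite, so is
$$H_1(U;\mathbb F_r)=H_1(G';\mathbb F_r[B]).$$
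By (7), $N_0/rN_0$ is finite. Hence $N_0$ has rank zero over $\mathcal O$.

It follows that, for every prime $\ell$, the localization of $N_0$ at $(\ell,z-1)$ is a nonzero torsion module. So $N$ is not free at any of these maximal ideals.

Now take a $p$-periodic diagram of $K$, and let $C_1$ be the kernel of $C\to\operatorname{Aut}(\overline G)$. The group $C_1$ acts $\mathcal O$-linearly on $N$. Since it permutes the arcs freely, (5) gives a square presentation of $N$ over $\mathcal O[C_2]$ for every subgroup $C_2\le C_1$.

By Lemma 8, no subgroup of prime order acts trivially on $N$. So $C_1$ acts faithfully, and Lemma 7 bounds $|C_1|$ in terms of $K$. Finally, $p\le|C_1|\cdot|\operatorname{Aut}(\overline G)|$. ∎
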